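\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A barrier for strict $2$-convexity]{Strict $2$-convexity for the quadratic Hessian equation from one explicit barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Mooney's theorem on the strict $2$-convexity of convex viscosity solutions to
$$\sigma_2(D^2u) \geq 1.$$
It consists of one comparison with a fixed elementary function. The same comparison gives an explicit modulus of strict $2$-convexity, and hence an interior $C^2$ estimate for convex solutions to $\sigma_2(D^2u) = 1$ with optimal exponential growth.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this note is the inequality
\begin{equation}\label{Ineq}
\sigma_2(D^2u) \geq 1
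\end{equation}
in dimension $n \geq 2$. We give a simpler proof of the main result of \cite{M1}:

\begin{thm}[Mooney]\label{Main}
If a convex function $u$ satisfies (\ref{Ineq}) in the viscosity sense in a domain $\Omega \subset \mathbb{R}^n$, then each of its supporting linear functions $L$ satisfies
$$\dim\{u = L\} \leq n-2.$$
\end{thm}

\noindent Equality holds for $u = x_1^2 + x_2^2$ and $L = 0$. Our proof compares $u$ with the function
\begin{equation}\label{Barrier}
w(x) := x_n \log \frac{x_n}{\cos x_1 \cdots \cos x_{n-1}}.
\end{equation}
In the cap under the graph of $\cos x_1 \cdots \cos x_{n-1}$, every principal $2 \times 2$ minor of $D^2w$ lies in $(0,1]$. Moreover, $w$ vanishes on the boundary of the cap and has infinite slope on its flat base.

As shown in \cite{M1}, strict $2$-convexity leads to regularity for the equation
\begin{equation}\label{Eq}
\sigma_2(D^2u) = 1.
\end{equation}
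The function $w$ also replaces the compactness argument used there (see Proposition \ref{Modulus}), so the resulting estimate becomes explicit:

\begin{thm}\label{Estimate}
Every convex viscosity solution $u$ to (\ref{Eq}) in $B_1 \subset \mathbb{R}^n$ is smooth and satisfies
\begin{equation}\label{C2}
|D^2u(0)| \leq C(n)\exp\left(C(n)\|u\|_{L^{\infty}(B_1)}\right).
\end{equation}
\end{thm}

We know of two earlier proofs of Theorem \ref{Main}, both short and both due to Mooney. The first \cite{M1} replaces $L$ by a second supporting function, chosen to match the one-sided derivative of $u$ across the contact set. It then shows that the sublevel set at height $h$ contains a cylinder of thickness much larger than $h$, and fits paraboloids to these cylinders as $h \rightarrow 0$. Our proof has none of these steps. It needs only the bounds $0 \leq u - L \leq Mx_n$ on one side of the contact set, where $M$ may be any constant.

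The second proof \cite{M2} is the closest to ours. It treats minimal hypersurfaces as well as hyperplanes, and it plays a Lipschitz bound against a barrier of infinite slope. We borrow this strategy, which has a precursor in \cite[Lemma 2.1]{MS}. For a hyperplane, the barrier of \cite{M2} is
$$\delta\varphi(x_1,\dots,x_{n-1})\,x_n\sqrt{|\log x_n|} + Kx_n,$$
with $\varphi$ a cutoff function. One bounds the error terms asymptotically in a slab, and takes $\delta$ small to control both these terms and the boundary values. One also has to admit test functions that are not $2$-convex. Our contribution is the barrier (\ref{Barrier}), with which these steps disappear. It contains no parameter, its boundary values are zero, it is $2$-convex, and its differential inequality comes from the identity $\sec^2 - \tan^2 = 1$.

Apart from the form of the constant, Theorem \ref{Estimate} is known; see \cite{GQ} and \cite{MSY} for smooth solutions, and \cite{SY2} and \cite{M1} for viscosity solutions. Li and Wu \cite{LW} have recently proved interior estimates in all dimensions without assuming convexity. As for explicit constants, \cite{SY1} has an exponent quadratic in the gradient for smooth semiconvex solutions, and \cite{WY} has a linear exponent when $n = 2$. A linear exponent is the best possible in every dimension (see Remark \ref{Sharp}).

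\begin{rem}
When $n = 2$, the function $w$ is the partial Legendre transform of the harmonic function $e^{p-1}\cos x_1$, so it solves $\det D^2w = 1$. This way of producing solutions is classical (see \cite{Liu}), and the logarithmic blowup of their gradients along flat sides is well known (see \cite{Le}). What we observe is that one more cosine for each additional variable keeps $\sigma_2(D^2w)$ positive and bounded.
\end{rem}

Section \ref{Prelim} contains the definitions and the classical results needed for Theorem \ref{Estimate}. Theorem \ref{Main} is proved in Section \ref{ProofMain}, from the definitions alone. The modulus of strict $2$-convexity and Theorem \ref{Estimate} are obtained in Section \ref{ProofEstimate}.

\section{Preliminaries}\label{Prelim}
For a symmetric matrix, $\sigma_2$ is the second elementary symmetric function of the eigenvalues, or equivalently the sum of the principal $2 \times 2$ minors. A $C^2$ function $\varphi$ is $2$-convex if $\Delta \varphi \geq 0$ and $\sigma_2(D^2\varphi) \geq 0$.

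A continuous function $u$ satisfies (\ref{Ineq}) in the viscosity sense if $\sigma_2(D^2\varphi(x_0)) \geq 1$ whenever $\varphi$ is $2$-convex near $x_0$ and $u - \varphi$ has a local maximum at $x_0$. It is a viscosity solution to (\ref{Eq}) if, in addition, $\sigma_2(D^2\varphi(x_0)) \leq 1$ whenever such a difference has a local minimum at $x_0$. Both notions are preserved by rigid motions, by adding linear functions, and by the quadratic rescalings $u \mapsto \rho^{-2}u(\rho\,\cdot)$.

The rest of this section is used only for Theorem \ref{Estimate}. We quote the existence theorem of Caffarelli, Nirenberg and Spruck \cite{CNS}, the gradient estimate of Trudinger \cite[Theorem 3.1]{T}, and the Pogorelov-type estimate of Chou and Wang \cite[Theorem 4.1]{CW}.

\begin{thm}\label{DP}
For any smooth data on $\partial B_R$, equation (\ref{Eq}) has a $2$-convex solution in $C^{\infty}(\overline{B_R})$ with these boundary values.
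\end{thm}

\begin{thm}\label{Grad}
A smooth $2$-convex solution $v$ to (\ref{Eq}) in $B_R$ satisfies
$$|Dv(0)| \leq C(n)R^{-1}\|v\|_{L^{\infty}(B_R)}.$$
\end{thm}

\begin{thm}\label{Pogo}
Let $U \subset B_1$ be a domain, and let $v,\,P \in C^{\infty}(\overline{U})$ be $2$-convex, with $v < P$ in $U$ and $v = P$ on $\partial U$. If $v$ solves (\ref{Eq}) and $|Dv|,\,|DP| \leq \Lambda$ in $U$ for some $\Lambda \geq 1$, then
$$(P-v)^4|D^2v| \leq C(n)\Lambda^8 \quad \text{in } U.$$
\end{thm}

\noindent The last estimate is usually stated with a constant $C(n,\Lambda)$. The form above follows by applying the case $\Lambda = 1$ to $\Lambda^{-2}v(\Lambda\,\cdot)$ and $\Lambda^{-2}P(\Lambda\,\cdot)$.

A viscosity solution $v \in C(\overline{B_R})$ to (\ref{Eq}) is a uniform limit of smooth $2$-convex solutions. Indeed, let $v_j$ be given by Theorem \ref{DP} with boundary data tending uniformly to $v$. By definition, $v - \theta v_j$ has no interior maximum if $0 < \theta < 1$, and no interior minimum if $\theta > 1$. Letting $\theta \rightarrow 1$ shows that $|v - v_j|$ is largest on $\partial B_R$.

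\section{Proof of Theorem \ref{Main}}\label{ProofMain}
Write $x = (x',x_n)$, let $Q := [-\pi/2,\,\pi/2]^{n-1} \times [0,1]$, and consider the function $w$ from (\ref{Barrier}) on the open set
$$G := \{x \in Q :\ 0 < x_n < \cos x_1 \cdots \cos x_{n-1}\}.$$

\begin{proof}[{\bf Proof of Theorem \ref{Main}:}]
The function $w$ vanishes on the top of $G$, and $x_n \log x_n \leq w < 0$ in $G$, so $w$ extends continuously by zero to $\partial G$. For distinct $i,\,j < n$ we have
$$w_{ii} = x_n\sec^2 x_i, \qquad w_{ij} = 0, \qquad w_{in} = \tan x_i, \qquad w_{nn} = 1/x_n.$$
The principal $2 \times 2$ minors of $D^2w$ are therefore
$$\sec^2 x_i - \tan^2 x_i = 1 \qquad \text{and} \qquad \left(\frac{x_n}{\cos x_i \cos x_j}\right)^2 \in (0,1).$$
Hence
\begin{equation}\label{Key}
w/n \text{ is $2$-convex and } \sigma_2(D^2w/n) < 1 \text{ in } G.
\end{equation}

Suppose now that $\dim\{u = L\} \geq n-1$. By convexity this set contains an $(n-1)$-dimensional disc. Using the invariances listed in Section \ref{Prelim}, we can arrange that $Q \subset \Omega$, that $u \geq 0$, and that $u = 0$ on the base of $Q$. Convexity in $x_n$ gives $u \leq Mx_n$ in $Q$, where $M := \max_Q u$. Thus
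$$u - Mx_n - w/n$$
is nonpositive on $\partial G$. At $te_n$ it is at least $-t\left(M + \frac{1}{n}\log t\right)$, which is positive for small $t > 0$. It therefore has a maximum inside $G$, and by (\ref{Key}) this contradicts (\ref{Ineq}).
\end{proof}

\section{Proof of Theorem \ref{Estimate}}\label{ProofEstimate}
The comparison above still works when $u - L$ is small on a disc instead of zero. This gives an explicit form of \cite[Proposition 4.1]{M1}.

\begin{prop}\label{Modulus}
Let $u$ be a convex viscosity solution to (\ref{Ineq}) in $B_1$ with $|u| \leq K$, and let the linear function $L$ support $u$ at $0$. Given $r \in (0,1]$, set
$$\rho := \frac{r}{4n^2}, \qquad \delta := \frac{\rho^2}{3n}\,e^{-10nK/\rho}.$$
Then there is an $(n-2)$-dimensional subspace $T$ such that every point of $\{u \leq L + \delta\}$ lies at distance less than $r$ from $T$.
\end{prop}

\begin{proof}
By convexity, $|DL| \leq 2K$ and $u$ is $8K$-Lipschitz in $B_{3/4}$. So $v := u - L \geq 0$ is $M$-Lipschitz there, with $M := 10K$. We claim that the convex body
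$$S := \{v \leq \delta\} \cap \overline{B_{1/2}}$$
contains no $(n-1)$-dimensional disc of radius $n\rho$.

If it does, take coordinates in which the disc is $\{x_n = 0\} \cap B_{n\rho}$. Since $Q \subset B_n$ and $n\rho \leq 1/8$, the box $\rho Q$ has its base in the disc and lies in the original ball $B_{3/4}$. Thus $v \leq \delta + Mx_n$ in $\rho Q$. By (\ref{Key}), the function
$$v - Mx_n - \frac{\rho^2}{n}\,w(x/\rho)$$
has no local maximum in $\rho G$, so it is at most $\delta$ there. Evaluating it at $\rho te_n$ with $\log t = -1 - nM/\rho$, we get
$$\delta \geq -M\rho t - \frac{\rho^2}{n}\,t\log t = \frac{\rho^2t}{n} = \frac{3}{e}\,\delta.$$
This is false, and the claim follows.

We return to the original coordinates. By John's theorem \cite{J}, there are a point $q$ and an ellipsoid $E$ centered at $0$ such that $q + E \subset S \subset q + nE$. If $a_1 \leq \dots \leq a_n$ are the semi-axes of $E$, the claim gives $a_2 < n\rho$. Since $v$ is convex and $v(0) = 0$, we have $0 \in S$ and
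$$\{v \leq \delta\} \subset 2S \subset 4nE.$$
The last set lies within distance $4na_2 < r$ of the span $T$ of the $n-2$ longest axes of $E$.
\end{proof}

The remaining argument, including the choice of a saddle-shaped quadratic, is that of \cite{M1}. We repeat it to keep track of the constants.

\begin{proof}[{\bf Proof of Theorem \ref{Estimate}:}]
By translating and rescaling, it is enough to assume that $K := \|u\|_{L^{\infty}(B_1)}$ is finite, and to prove (\ref{C2}) and smoothness near $0$. Below, $C$ denotes constants that depend only on $n$.

Let $L$ support $u$ at $0$ and put $v := u - L$, so that $0 \leq v \leq 4K$. Apply Proposition \ref{Modulus} with $r = 1/(4n)$, and note that $1 \leq \delta^{-1} \leq Ce^{CK}$. Write $x = y + z$ with $y \in T^{\perp}$ and $z \in T$, and let
$$P := \frac{\delta}{n}\left(2n|y|^2 - |z|^2 + \frac{1}{8}\right).$$
This function is $2$-convex, because the vector $(2n,2n,-1,\dots,-1)$ has positive sum and has $\sigma_2 \geq 8n$. On $\partial B_{1/2}$ we have $P = \frac{\delta}{n}\left((2n+1)|y|^2 - \frac{1}{8}\right)$. Hence on this sphere $P < 0 \leq v$ where $|y| < r$, and $P < \delta < v$ where $|y| \geq r$. At the origin, $P - v = \delta/(8n)$.

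Let $v_j$ be smooth $2$-convex solutions to (\ref{Eq}) that tend to $v$ uniformly in $B_{3/4}$. There is $\mu \in (0,1/2)$ such that, for all large $j$,
$$P < v_j \text{ on } \partial B_{1/2} \qquad \text{and} \qquad P - v_j \geq \frac{\delta}{16n} \text{ in } B_{\mu}.$$
By Theorem \ref{Grad} we also have $|Dv_j|,\,|DP| \leq C(1+K)$ in $B_{1/2}$. Theorem \ref{Pogo}, used in the component of $\{v_j < P\} \cap B_{1/2}$ that contains $B_{\mu}$, now gives
$$|D^2v_j| \leq C(1+K)^8\delta^{-4} \leq Ce^{CK} \quad \text{in } B_{\mu}.$$
With this bound the concave equation $\sigma_2^{1/2}(D^2v_j) = 1$ is uniformly elliptic in $B_{\mu}$. The Evans--Krylov and Schauder estimates (see \cite{CC}) then bound all derivatives of $v_j$ in $B_{\mu/2}$, independently of $j$. Letting $j \rightarrow \infty$ completes the proof.
\end{proof}

\begin{rem}\label{Sharp}
The growth in (\ref{C2}) is optimal, as is known in the plane (compare \cite{WY}). For $0 < \epsilon < 1$, let $h(x_1,p) := \epsilon\cos x_1\cosh p$ and
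$$u(x) := \sup_{p \in \mathbb{R}}\,\left(px_2 - h(x_1,p)\right).$$
This function is smooth and convex in $B_1 \subset \mathbb{R}^n$, and
$$\sigma_2(D^2u) = u_{11}u_{22} - u_{12}^2 = -h_{11}/h_{pp} = 1.$$
It satisfies $|u| \leq \log(4/\epsilon)$ in $B_1$, while $u_{22}(0) = 1/\epsilon$.
\end{rem}

\end{document}
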